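\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\def\Tr{\mathrm{Tr}}

\let\svthefootnote\thefootnote
\newcommand\blankfootnote[1]{%
\let\thefootnote\relax\footnotetext{#1}%
\let\thefootnote\svthefootnote}

\begin{document}
\title{Short proofs for monochromatic subgraphs\\ of iterated triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterated triangulation $\Tr(n)$ grows from a triangle in $n$ rounds, each of which places a vertex of degree three in every inner face. Ma, Tang and Yu proved that if $H$ is a cycle of length at least five, a $4$-cycle with pendant edges at two adjacent vertices, or $K_{2,3}$, then some 2-edge-coloring of $\Tr(n)$ has no monochromatic $H$.

We give a one-page proof of this theorem. The first two cases come from a proper $4$-coloring of the vertices, and hold for all graphs of treewidth at most three. The third comes from assigning distinct edges to the faces. We also give a short proof of the same authors' characterization of the radius two graphs that are unavoidable in iterated triangulations.
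\blankfootnote{AMS Subject Classification: 05C55, 05C10, 05C15}
\blankfootnote{Keywords: Iterated triangulation, Planar unavoidable, Edge-coloring, Treewidth}
\end{abstract}

\section{Introduction}

The notation $G\to H$ means that every coloring of the edges of the graph $G$ with two colors produces a monochromatic copy of the graph $H$. Axenovich, Schade, Thomassen and Ueckerdt \cite{ASTU19} call $H$ {\it planar unavoidable} if $G\to H$ for some planar $G$. They observed that such a graph is bipartite, by the Four Color Theorem, and outerplanar, by the result of Gon\c{c}alves \cite{Go05} that every planar graph is a union of two outerplanar graphs. In the other direction, they proved that paths, the cycle $C_4$ and trees of radius at most two are planar unavoidable. See \cite{BCM26} for a recent variant and further references.

These positive results can all be witnessed by one sequence of plane graphs, the {\it iterated triangulations}. Here $\Tr(0)$ is a triangle, and to form $\Tr(i+1)$ we insert a vertex in every inner face of $\Tr(i)$ and join it to the three corners of that face. It was asked in \cite{ASTU19} whether this sequence witnesses every planar unavoidable graph, and whether any even cycle longer than $C_4$ is planar unavoidable. The main theorem of Ma, Tang and Yu \cite{MTY20} shows that the answers cannot both be yes. Denote by $H^+$ the $4$-cycle with a pendant edge at each of two adjacent vertices.

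\begin{theo}[\cite{MTY20}]\label{main}
Let $n\ge 1$, and let $H$ be $H^+$, $K_{2,3}$, or a cycle $C_k$ with $k\ge 5$. Then $\Tr(n)\not\to H$.
\end{theo}

The proof in \cite{MTY20} defines two colorings by recursive rules for nine edges at a time, and verifies them in twelve claims that follow edges and paths through nested triangles. We know of no other proof, except that the case of $K_{2,3}$ also follows from \cite{Go05}.

Our aim is to replace this analysis by two simple rules. The first colors each edge according to its older end. The second lets each new vertex copy the color of an edge reserved for it. The colorings of \cite{MTY20} are instances of these rules. What is new is their description, from which the theorem follows in a few lines, with no argument about regions of the plane. The first rule combines two known devices: splitting the vertices of a graph of small treewidth into parts of smaller treewidth (see \cite{DOSV98}), and coloring an oriented edge by the part containing its head (see \cite[Section 5]{ASTU19}).

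We also shorten the proof of the second theorem of \cite{MTY20}. The {\it flower} $F_k$ consists of $k$ four-cycles that are disjoint except for one common vertex. The {\it jellyfish} $J_k$ is formed by giving this vertex $k$ new neighbors and attaching $k$ leaves to each of them. The {\it bistar} $B_k$ is a $4$-cycle with $k$ leaves attached to each of two opposite vertices.

\begin{theo}[\cite{MTY20}]\label{radius2}
A graph $L$ of radius two satisfies $\Tr(n)\to L$ for some $n$ exactly when $L$ is contained in $J_k$ or $B_k$ for some $k$.
\end{theo}

Theorem~\ref{main} is proved in full in Sections 2 and 3: the former treats $C_k$ and $H^+$, and the latter treats $K_{2,3}$. Sections 4 and 5 are needed only for Theorem~\ref{radius2}. They use compactness, so they do not recover the additional fact, shown in \cite{MTY20}, that $n$ can be taken linear in $k$. No result of the papers cited above is assumed.

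Throughout, we list the vertices of $\Tr(n)$ in order of creation, breaking ties arbitrarily. The {\it parents} of a vertex are its neighbors that come earlier in the list. The parents of an inserted vertex are the corners of the face in which it was inserted. Hence,
\begin{itemize}
\item[$(*)$] every vertex has at most three parents, and they are pairwise adjacent.
\end{itemize}

\section{Long cycles and $H^+$}

We begin with a coloring of the edges of $\Tr(n)$, with colors $0$ and $1$, that avoids $H^+$ and all cycles of length at least five.
\begin{itemize}
\item[(i)] Going through the list, give each vertex a label from $\{1,2,3,4\}$ that none of its parents has. Let $V_0$ consist of the vertices labeled $1$ or $2$, and $V_1$ of those labeled $3$ or $4$.
\item[(ii)] Give an edge color $i$ if its earlier end lies in $V_i$.
\end{itemize}
Adjacent vertices have different labels, so neither $V_0$ nor $V_1$ contains a triangle. By symmetry, it is enough to examine color $0$.

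\begin{itemize}
\item[(1)] A vertex $v\in V_1$ meets at most two edges of color $0$. Their other ends lie in $V_0$ and, if there are two, are adjacent.
\end{itemize}
By (ii), an edge of color $0$ at $v$ joins $v$ to a parent in $V_0$. These parents are pairwise adjacent by $(*)$, and $V_0$ contains no triangle. $\Box$

\begin{itemize}
\item[(2)] A cycle $C$ of color $0$ has at most two vertices in $V_0$.
\end{itemize}
Suppose it has three or more. By (1), we can bypass each vertex of $C$ in $V_1$ along the edge joining its two neighbors on $C$. This gives a cycle with all its vertices in $V_0$. By $(*)$, the latest vertex of this cycle and its two neighbors on the cycle form a triangle in $V_0$, a contradiction. $\Box$

\medskip

By (1), no two vertices of $V_1$ are consecutive on a cycle of color $0$. So, by (2), such a cycle has length at most four, and if its length is four then it alternates between $V_0$ and $V_1$. In that case each of its edges has an end that meets only two edges of color $0$, whereas the $4$-cycle of $H^+$ has an edge with both ends of degree three. Therefore $\Tr(n)\not\to C_k$ for $k\ge5$, and $\Tr(n)\not\to H^+$. \qed

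\medskip

Only $(*)$ was used. The same conclusions thus hold for all $3$-trees and their subgraphs, that is, for all graphs of treewidth at most three.

\section{Monochromatic $K_{2,3}$}

To avoid $K_{2,3}$, we choose for each inner face arising in the construction one of its edges, called its {\it base}, and then define a coloring $\sigma:E(\Tr(n))\to\{0,1\}$.
\begin{itemize}
\item[(i)] The inner face of $\Tr(0)$ takes any edge as its base. When $x$ is inserted in a face $uvw$, the new faces $xuv$, $xvw$, $xwu$ take the bases $xu$, $xv$, $xw$, respectively.
\item[(ii)] Color $\Tr(0)$ so that the two edges at its latest vertex have different colors. When $x$ is inserted in a face $uvw$ with base $uv$, give $xu$ and $xv$ the color $\sigma(uv)$, and give $xw$ the other color.
\end{itemize}
In (i), the three new faces take three distinct new edges, so no edge is the base of two faces. By (ii),
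\begin{itemize}
\item[(1)] no vertex is joined to three parents in the same color.
\end{itemize}

Suppose that there is a $K_{2,3}$ of color $c$ with parts $\{u,v\}$ and $\{x,y,z\}$, where $u$ comes before $v$. By (1), the vertices $x,y,z$ are not all parents of $v$; say $x$ comes after $v$. Then $u$ and $v$ are parents of $x$, both joined to it in color $c$. By (ii), $x$ was inserted in the face with base $uv$, and $\sigma(uv)=c$. That face receives only one vertex, so $y$ and $z$ come before $v$. Now $v$ is joined in color $c$ to its three parents $u,y,z$, contrary to (1). Hence $\Tr(n)\not\to K_{2,3}$, and Theorem~\ref{main} is proved. \qed

\section{Monochromatic jellyfish}

We now turn to Theorem~\ref{radius2}. Let $G$ be the union of all the graphs $\Tr(n)$. If $H$ is finite and $\Tr(n)\not\to H$ for every $n$, then $G\not\to H$ by K\"onig's infinity lemma. So we fix an arbitrary $\sigma:E(G)\to\{0,1\}$ and $k\ge1$, and find a monochromatic $J_k$ in this section and a monochromatic $B_k$ in the next. ``Almost all'' means all but finitely many.

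Let $xy$ be an edge of $G$. Choose an inner face $xys_0$ of some $\Tr(m)$, and let $s_{i+1}$ be the vertex inserted in $xys_i$. This gives an infinite path $s_0s_1s_2\ldots$ of common neighbors of $x$ and $y$. A {\it rib} of $xy$ is an edge from $x$ or $y$ to any common neighbor of $x$ and $y$. An {\it $xy$-family} is an infinite set of $4$-cycles, all monochromatic in the same color, that are pairwise disjoint outside $\{x,y\}$.

The proof of the next lemma is the argument given in \cite{ASTU19} for $\Tr(16)\to C_4$. We include it because we need to keep track of the ribs.

\begin{lem}\label{family}
For every edge $xy$ of $G$, there is an $xy$-family in which every cycle contains a rib of $xy$.
\end{lem}

\begin{proof}
If infinitely many paths $xs_iy$ are monochromatic, we pair up infinitely many of one color. So assume $\sigma(xs_i)\ne\sigma(ys_i)$ for all large $i$, and call $\sigma(xs_i)$ the {\it type} of $s_i$. Cut this tail of the path into segments of five vertices. Enlarge each segment by the vertices inserted in $xst$ and $yst$, for each of its four edges $st$. The enlarged segments are disjoint. By the pigeonhole principle, it suffices to show that each of them, together with $x$ and $y$, contains a monochromatic $4$-cycle with a rib.

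Suppose this fails for a segment, which we renumber as $s_1\ldots s_5$. We may assume $\sigma(xy)=0$. Let $st$ be an edge of the segment.

\begin{itemize}
\item[(a)] If $s$ and $t$ have different types, then $\sigma(st)=1$.
\end{itemize}
Otherwise $st$, $xy$ and the ribs of color $0$ at $s$ and $t$ form a $4$-cycle of color $0$.

\begin{itemize}
\item[(b)] If $s$ and $t$ have the same type, then $\sigma(st)=0$. Moreover, if $p\in\{x,y\}$ is joined to them in color $0$ and $z$ is inserted in $pst$, then one of the paths $pzs$, $pzt$ has color $1$.
\end{itemize}
Put $c=\sigma(st)$ and write $\{x,y\}=\{p,q\}$, where $ps,pt$ have color $c$ and $qs,qt$ have color $1-c$. Let $z$ be inserted in $pst$. At most one of $zp,zs,zt$ has color $c$, since two such edges would form a $4$-cycle of color $c$ with two edges of $pst$. The cycle $zsqtz$ shows that $zs$ or $zt$ has color $c$, say $zt$. Then $pzs$ has color $1-c$, and the cycle $pzsqp$ forces $c=\sigma(pq)=0$. This proves (b).

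If $s_i$ and $s_{i+2}$ had the same type, then $s_is_{i+1}s_{i+2}$ would be monochromatic by (a) and (b), and two ribs would complete it to a monochromatic $4$-cycle. So their types differ for $i=1,2,3$. In particular, $s_3$ has the type of $s_2$ or of $s_4$; by symmetry, say of $s_2$. Then $s_1$ and $s_4$ have the other type. Take $p$ and $z$ from (b) for the edge $s_2s_3$. Both $s_2s_1p$ and $s_3s_4p$ have color $1$, and so does $pzs_2$ or $pzs_3$. We obtain a $4$-cycle of color $1$ with a rib, a contradiction.
\end{proof}

Call a vertex {\it $c$-rich} if infinitely many of its edges have color $c$, and {\it $c$-pure} if almost all of them do. (Vertices that see just one color within a triangle play a similar role in \cite{MTY20}.) A vertex that is not pure is rich in both colors, and we call it {\it mixed}. Since the ends of an edge have infinitely many common neighbors,
\begin{itemize}
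\item[(1)] two adjacent $c$-pure vertices are joined by infinitely many paths of length two and color $c$.
\end{itemize}

Call an edge $xy$ {\it $c$-heavy} if there is an $xy$-family of color $c$ whose cycles all contain both $x$ and $y$. The ends of such an edge are $c$-rich. Call $x$ a {\it $c$-center} if it lies on infinitely many $4$-cycles of color $c$ that pairwise share only $x$.

\begin{itemize}
\item[(2)] A vertex $x$ on infinitely many $c$-heavy edges is a $c$-center.
\end{itemize}
Given a finite vertex set $S$ with $x\notin S$, choose a $c$-heavy edge $xy$ with $y\notin S$. Some cycle of its family avoids $S$. So the required cycles can be chosen one after another. $\Box$

\medskip

Suppose from now on that $G$ has no monochromatic $J_k$. Then
\begin{itemize}
\item[(3)] no $c$-center is joined in color $c$ to infinitely many $c$-rich vertices,
\end{itemize}
as we could otherwise extend an $F_k$ at that center greedily to a $J_k$.

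\begin{itemize}
\item[(4)] If $xy$ is an edge and almost all common neighbors of $x$ and $y$ are mixed, then $xy$ is heavy in some color.
\end{itemize}
Take the family from Lemma~\ref{family}, and let $c$ be its color. Passing to an infinite subfamily and using symmetry, we may assume that each cycle contains a rib at $x$. If infinitely many of the cycles avoid $y$, then $x$ is a $c$-center and their ribs contradict (3). So infinitely many contain $y$. $\Box$

\begin{itemize}
\item[(5)] A pure vertex has only finitely many pure neighbors.
\end{itemize}
By (1), an edge between $c$-pure vertices is $c$-heavy. So, by (2) and (3), a $c$-pure vertex has only finitely many $c$-pure neighbors. If a $0$-pure vertex $x$ were adjacent to a $1$-pure vertex $y$, then almost all their common neighbors would therefore be mixed. By (4), $x$ and $y$ would be rich in the same color, which is impossible. $\Box$

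\medskip

Let $x$ be a pure vertex if there is one, and any vertex otherwise. By (5), almost all neighbors of $x$ are mixed. By (4), every edge at $x$ is heavy, so by (2), $x$ is a $c$-center for some $c$. In particular, $x$ has infinitely many edges of color $c$, and almost all of them lead to mixed vertices. This contradicts (3). Hence $G\to J_k$. \qed

\section{Monochromatic bistars}

We keep the notation of Section 4, with $\sigma$ again arbitrary. By Lemma~\ref{family}, there is a monochromatic $4$-cycle, say of color $0$. If two opposite vertices of it are $0$-rich, then it extends to a $B_k$ of color $0$. Otherwise each of the two opposite pairs contains a $1$-pure vertex. These two vertices are adjacent, so (1) of Section 4 gives a $K_{2,2k+2}$ of color $1$, which contains $B_k$. Hence $G\to B_k$.

\medskip

It remains to prove the necessity in Theorem~\ref{radius2}. Let $L$ have radius two, and suppose $\Tr(n)\to L$. The edges between the sets $V_0$ and $V_1$ of Section 2 form a bipartite graph, and so do the remaining edges. Thus $L$ is bipartite. By Theorem~\ref{main}, $L$ contains neither $H^+$ nor $K_{2,3}$, and all its cycles have length four. In a bipartite graph, adding an ear to a $4$-cycle creates a $K_{2,3}$ or a longer cycle. So every $4$-cycle of $L$ is a block.

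Let $r$ be a vertex within distance two of all others. Every $4$-cycle contains $r$; otherwise all paths from $r$ enter it at one vertex, and the opposite vertex is too far from $r$. Likewise, in a $4$-cycle $ruvwr$ the vertex $v$ has degree two, because a further neighbor would be at distance three from $r$.

If $u$ and $w$ also have degree two in every such cycle, then $L$ is contained in a jellyfish centered at $r$. So assume that $u$ has a third neighbor. As $L$ is bipartite and contains no $H^+$, the vertex $r$ has degree two. Every vertex off the cycle is then at distance two from $r$ and adjacent to $u$ or $w$. It is not adjacent to both, as $L$ has no $K_{2,3}$, and no two such vertices are adjacent, as $L$ is bipartite. So $L$ is contained in a bistar. This proves Theorem~\ref{radius2}. \qed

\medskip

We close by noting that Theorem~\ref{main} cannot be proved with a single coloring: for large $n$, every 2-edge-coloring of $\Tr(n)$ has a monochromatic $H^+$ or $K_{2,3}$. Otherwise, by compactness, some coloring of $G$ has neither. For any edge $xy$, Lemma~\ref{family} gives infinitely many ribs of one color $c$ at one end, say $x$, each on a $4$-cycle of color $c$. Since $x$ is $c$-rich and there is no monochromatic $H^+$, the other ends of these ribs are pure. So the ends of every edge have a pure common neighbor. Applying this three times gives a triangle of pure vertices. Two of them are pure in the same color, and (1) of Section 4 yields a monochromatic $K_{2,3}$, a contradiction.

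\end{document}
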